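\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,stmaryrd}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\meas}[1]{\llbracket #1\rrbracket}
\newcommand{\plug}{\mathbin{::}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\R}{\mathbb{R}}

\title{Graphings and the Trefoil Property:\\ A Classification of Measurements}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Seiller constructed geometry of interaction models of multiplicative-additive linear logic from weighted graphings in an arbitrary microcosm, using a family of measurements intended to satisfy the trefoil property. We determine which measurements have this property. On any $\sigma$-finite measure space, every tracial family of invariant measures gives one. For commutative weights, every continuous measurement is of this form wherever it is finite. For arbitrary weights, a continuous measurement with a finite non-zero value exists exactly when the microcosm has an invariant measure with such a value. The affine microcosm of the real line has none, and the original formula does violate the trefoil property there. We recover quantitative models for every microcosm by attaching a capacity to each edge.
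\end{abstract}

\section{Introduction}

\subsection{Context}

\paragraph{Geometry of Interaction}
Girard's program \cite{towards} represents proofs by objects that can be executed against each other, and recovers formulas from an orthogonality relation between these objects. In the hyperfinite model \cite{goi5}, orthogonality is defined from a real number, computed with the Fuglede--Kadison determinant \cite{FK}.

\paragraph{Interaction Graphs}
Seiller \cite{additives} showed that a model of multiplicative-additive linear logic (MALL) can be built from an associative execution together with a measurement satisfying one identity, the \emph{trefoil property}. The main theorem of \cite{graphings} applies this to graphings. It asserts that, for every weight monoid $\Omega$ and every monoid $\m$ of non-singular maps (a \emph{microcosm}), the $\Omega$-weighted graphings in $\m$ carry a family of such models. Its proof assumes a Radon measure on a second-countable Hausdorff space, and proposes one measurement for each tracial map $m:\Omega\to[0,\infty]$.

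Later work added exponentials \cite{exponentials,full}, characterised complexity classes by microcosms \cite{automata}, and extended the construction to Markov kernels through zeta functions \cite{zeta}. The trefoil property has been interpreted with cobordisms \cite{cobordisms}, obtained from coboundaries \cite{isbell}, and taken as an axiom of linear realisability \cite{implicative}. These works construct measurements or assume that one is given. To our knowledge no converse has been proved, even for finite graphs.

\subsection{Outline}

We call \emph{measurement} a symmetric $[0,\infty]$-valued function of two graphings which vanishes when one of them has no edges and satisfies the trefoil property. It is \emph{continuous} if it is determined by finite sets of edges, as every sum over circuits is. It is \emph{quantitative} if it takes a value other than $0$ and $\infty$.

An absolutely continuous measure is \emph{invariant} if it gives equal mass to any two sets exchanged by maps of $\m$ that are mutually inverse on these sets. A \emph{tracial family} is a family $\nu=(\nu_\omega)_{\omega\in\Omega}$ of invariant measures with $\nu_{ab}=\nu_{ba}$.

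\begin{theorem}\label{main}
Let $(X,\mathcal B,\lambda)$ be a $\sigma$-finite measure space, $\Omega$ a monoid and $\m$ a microcosm.
\begin{enumerate}
\item Every tracial family $\nu$ defines a continuous measurement $\meas{\cdot,\cdot}_\nu$, and hence a model of MALL whose objects are the $\Omega$-weighted graphings in $\m$. Distinct families define distinct measurements.
\item For every continuous measurement there is a tracial family $\nu$ such that
\[
\meas{F,G}<\infty\quad\Longrightarrow\quad\meas{F,G}=\meas{F,G}_\nu .
\]
This holds for all $F,G$ if $\Omega$ is commutative, and for all deterministic $F,G$ if $\Omega$ is arbitrary.
\item For arbitrary $\Omega$, a continuous quantitative measurement exists if and only if some invariant measure takes a finite non-zero value.
\end{enumerate}
\end{theorem}

None of continuity, finiteness and commutativity can be dropped from (2); see Section~\ref{sharp}.

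For measure-preserving microcosms, the families $\nu_\omega=m(\omega)\lambda$ give back the models of \cite{graphings}. For general microcosms the measurements proposed there need not satisfy the trefoil property (Example~\ref{counter}), and by (3) they cannot always be replaced by other continuous quantitative ones. The bare existence of models survives, because $\infty\cdot\lambda$ is always invariant. Quantitative models are restored by one additional datum on edges.

\begin{theorem}\label{capacities}
Suppose moreover that $X$ is countably separated, and let $m:\Omega\to[0,\infty]$ satisfy $m(ab)=m(ba)$. The $\Omega$-weighted graphings in $\m$ \emph{with capacities} carry an associative execution and a continuous measurement, hence a model of MALL, with the following properties.
\begin{enumerate}
\item Forgetting capacities commutes with execution.
\item On graphings of capacity $1$ realised by measure-preserving automorphisms, the measurement is that of \cite{graphings}. In particular it is quantitative whenever $\lambda\neq0$ and $m$ takes a finite non-zero value.
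\item If $S$ and $T$ are exchanged by mutually inverse maps of $\m$, measure-preserving or not, then execution against the associated fax is a bijection between graphings on $S$ and on $T$ which preserves the measurement.
\end{enumerate}
\end{theorem}

Section~\ref{recall} fixes the definitions. Section~\ref{existence} turns the trefoil property into a Schur complement identity and proves Theorem~\ref{main}(1). Section~\ref{bouquets} proves the classification for graphings made of loops, and Section~\ref{general} reduces the general case to that one. Section~\ref{line} treats the real line and proves Theorem~\ref{capacities}.

\subsection{Motivations and Methods}

The orthogonality of a model determines its measurement, so Theorem~\ref{main} describes the models that this construction can produce. It explains why one measures circuits: they are not mentioned in the axioms, but are forced by them. It also singles out the determinant as the only choice compatible with adding the weights of parallel edges (Corollary~\ref{det}).

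Several classical ideas enter the proofs. Eliminating vertices of a graph is familiar from flow equivalence \cite{PS}. The existence proof is a mass transport argument, as in \cite{BLPS}. Section~\ref{bouquets} uses Lazard elimination and marker words from the theory of circular codes \cite{codes}. Section~\ref{general} uses completely monotone set functions in the sense of Choquet \cite{choquet}. Capacities are modelled on the Maharam extension \cite{maharam}.

\section{Graphings, Execution and Measurements}\label{recall}

\subsection{First Definitions}

The notions of this section come from \cite{graphings}, with weaker hypotheses. The space $(X,\mathcal B,\lambda)$ is $\sigma$-finite. Except in Section~\ref{nonsep}, we suppose it \emph{countably separated}: countably many measurable sets separate its points. The coincidence set of two measurable maps $X\to X$ is then measurable. The trefoil spaces of \cite{graphings} satisfy these assumptions. We set $0\cdot\infty=0$.

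A \emph{microcosm} is a monoid $\m$ of measurable maps $X\to X$ under which preimages of null sets are null. Nothing is required of direct images.

The interpretation of an axiom uses two disjoint copies of a location. To make copies available for every microcosm we work on $X\times\N$, whose subsets $X\times\{i\}$ we call \emph{levels}. Measures on $X$ are extended by summing over levels. A \emph{carrier} is a measurable set contained in finitely many levels. A \emph{realiser} is a map $(x,i)\mapsto(f(x),j)$ with $f\in\m$ and $j\in\N$ fixed. A \emph{copy} of an object, denoted by a prime, is obtained by shifting levels.

\begin{definition}
A \emph{graphing} $A$ with carrier $V=V^A$ is a countable family of edges $(\omega_e,S_e,\phi_e)$. Here $\omega_e\in\Omega$, the source $S_e\subset V$ is measurable, and $\phi_e$ is a realiser with $\phi_e(S_e)\subset V$. It is \emph{finite} if it has finitely many edges.
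\end{definition}

Each $x\in S_e$ gives an \emph{arrow} from $x$ to $\phi_e(x)$, of weight $\omega_e$. A \emph{walk} is a sequence of consecutive arrows. It is specified by a word $\pi=e_1\dots e_n$ and a starting point in a measurable set $S_\pi$. We write $\phi_\pi=\phi_{e_n}\circ\dots\circ\phi_{e_1}$ and $\omega(\pi)=\omega_{e_1}\cdots\omega_{e_n}$. A graphing is \emph{deterministic} if almost every point has at most one outgoing arrow.

We identify graphings which have a common refinement, that is, which agree almost everywhere after their sources are split into countably many pieces \cite[\S2.1]{automata}. Equivalently, at almost every point their outgoing arrows can be matched so as to preserve weights and targets. (Matching the $k$-th arrows of each given weight and target produces a measurable refinement.) The points from which some walk reaches a given null set form a null set, so null sets can be ignored throughout.

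\begin{definition}
The \emph{execution} $F\plug G$ has carrier $V^F\triangle V^G$. Its arrows are the non-empty walks which alternate between $F$ and $G$ and have both ends in $V^F\triangle V^G$.
\end{definition}

Here and below, walks are grouped into edges according to their words. Call a triple $F,G,H$ \emph{admissible} if $V^F\cap V^G\cap V^H$ is null. Execution is associative on admissible triples. Indeed, both bracketings consist of the walks whose consecutive arrows come from different graphings and each of whose ends lies in only one carrier.

\subsection{The Trefoil Property}

\begin{definition}
A \emph{measurement} is a symmetric function $\meas{F,G}\in[0,\infty]$ which vanishes if $F$ has no edges and satisfies, for admissible triples,
\begin{equation}\label{trefoil}
\meas{F,G\plug H}+\meas{G,H}=\meas{H\plug F,G}+\meas{H,F}.
\end{equation}
It is \emph{continuous} if $\meas{F,G}=\sup\meas{F_0,G}$, where $F_0$ ranges over the finite subfamilies of any given representative of $F$.
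\end{definition}

Equation \eqref{trefoil} says that
\[
T(F,G,H)=\meas{F,G}+\meas{F\plug G,H}
\]
is symmetric in its three arguments.

We quote the passage from measurements to models, and use it exactly as \cite[\S\S2, 6.1]{graphings} does. A \emph{project} is a pair $(a,\sum_i\alpha_iA_i)$ of a scalar and a finite formal real combination of graphings with a common carrier. It is orthogonal to a project $(b,\sum_j\beta_jB_j)$ with the same carrier when
\[
a\sum_j\beta_j+b\sum_i\alpha_i+\sum_{i,j}\alpha_i\beta_j\meas{A_i,B_j}\notin\{0,\infty\}.
\]
\emph{Conducts} are the bi-orthogonally closed sets of projects. \emph{Behaviours} are the conducts which, like their orthogonals, are stable under adding multiples of the empty graphing. Seiller's construction \cite{additives} shows that, when execution is associative and \eqref{trefoil} holds, conducts form a $*$-autonomous category and behaviours form a model of MALL without multiplicative units.

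\begin{example}\label{counter}
Consider a circuit whose return map is the identity and which passes bijectively through sets $S_0,\dots,S_n$. The formulas of \cite[\S\S5.2--5.3]{graphings} give it the value
\[
m(\omega(\pi))\,\frac{\lambda(S_0)+\dots+\lambda(S_n)}{n+1}.
\]
On the real line, take three graphings with one increasing affine edge each,
\[
F:[0,1)\to[1,2),\qquad G:[1,2)\to[2,4),\qquad H:[2,4)\to[0,1),
\]
each carrier being the union of source and target. The triple is admissible. Give $G$ and $H$ weight $1$, and give $F$ a weight $\omega$ with $0<m(\omega)<\infty$.

There are no circuits between $G$ and $H$, or between $H$ and $F$. The circuit between $F$ and $G\plug H$ passes through sets of measures $1,1$. The circuit between $H\plug F$ and $G$ passes through sets of measures $2,1$. The two sides of \eqref{trefoil} are therefore $m(\omega)$ and $\frac32m(\omega)$.

The proof of the trefoil property in \cite{graphings} requires the value of a cycle to depend only on its weight and return map. The average above also depends on intermediate sets, which execution erases. The measure-preserving case is not affected.
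\end{example}

\section{Circuits and Models of Multiplicative-Additive Linear Logic}\label{existence}

\subsection{Loop Functions}

Let $A,B$ have carrier $V$. We write $A+B$ for the disjoint union of their edges, and $AB$ for the graphing of walks made of an arrow of $A$ followed by an arrow of $B$. The graphing $1_V$ has one loop of weight $1$ at each point, and $A^*=1_V+A+A^2+\cdots$.

For measurable $W\subset V$, the restriction $A|W$ has carrier $W$ and keeps the arrows with both ends in $W$. The graphing $A/W=A\plug1_W$, obtained by \emph{eliminating} $W$, has carrier $V\setminus W$. Its arrows are the non-empty walks with both ends outside $W$ and all other vertices in $W$.

\begin{definition}
A \emph{loop function} is a function $D(A)\in[0,\infty]$ which vanishes on graphings without edges and satisfies
\begin{equation}\label{schur}
D(A)=D(A|W)+D(A/W).
\end{equation}
It is \emph{continuous} if $D(A)$ is the supremum of its values on the finite subfamilies of $A$.
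\end{definition}

\begin{lemma}\label{identities}
A loop function is additive over disjoint carriers, and unchanged by enlarging the carrier or taking a copy. Moreover
\begin{equation}\label{lazard}
D(AB)=D(BA),\qquad D(A+B)=D(A)+D(A^*B).
\end{equation}
In particular, adding edges does not decrease $D$. If $D$ is continuous and $V_n$ increases to $V^A$ up to a null set, then $D(A|V_n)\to D(A)$.
\end{lemma}

\begin{proof}
Additivity and independence of the carrier are instances of \eqref{schur}. Let $A,B,Q$ have carrier $V$, and let $V'$ be a disjoint copy of $V$. Form a graphing on $V\cup V'$ by placing $A$ inside $V$, placing $B$ from $V$ to $V'$, and placing $Q$ from $V'$ to $V$. Eliminating either $V$ or $V'$ gives
\[
D(A)+D\bigl((QA^*B)'\bigr)=D(A+BQ).
\]
With $A$ empty and $Q=1_V$ this reads $D(B')=D(B)$. Overlapping copies are compared through a third one. The cases $A$ empty and $Q=1_V$ then give the two identities \eqref{lazard}.

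For the last assertion, split each edge according to the first $n$ for which both ends of the arrow lie in $V_n$. Each finite subfamily of this refinement is contained in some $A|V_n$.
\end{proof}

\begin{proposition}\label{correspondence}
The formulas
\[
D(A)=\meas{A,1_{V^A}},\qquad\meas{F,G}=D\bigl((F|C)(G|C)\bigr)\quad\text{where }C=V^F\cap V^G,
\]
are mutually inverse bijections between measurements and loop functions. They preserve continuity.
\end{proposition}

\begin{proof}
Start with a measurement. If $H$ has no edges and carrier $V^G\setminus C$, then $G\plug H=G|C$, and the symmetry of $T(F,G,H)$ gives $\meas{F,G}=\meas{F,G|C}$. Hence
\begin{equation}\label{local}
\meas{F,G}=\meas{F|C,G|C}.
\end{equation}
Let $A$ have carrier $V$. Since $1_W\plug1_{V\setminus W}=1_V$, computing $T(A,1_W,1_{V\setminus W})$ in two ways gives \eqref{schur}. So $D$ is a loop function.

Now let $F,G$ have the same carrier $C$. Let $H$ consist of the arrows of $G$, placed from $C$ to a disjoint copy $C'$, and of the arrows of $1_C$, placed from $C'$ to $C$. By \eqref{local}, $\meas{F,H}=\meas{H,1_{C'}}=0$. Also $H\plug1_{C'}=G$ and $F\plug H=(FG)'$. Computing $T(F,H,1_{C'})$ in two ways gives $\meas{F,G}=D(FG)$. With \eqref{local}, this proves the second formula.

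Conversely, start with a loop function and define $\meas{\cdot,\cdot}$ by the second formula. It is symmetric by \eqref{lazard}, and $\meas{A,1_{V^A}}=D(A)$. Given an admissible triple, define a graphing $K$ as follows. Its vertices, placed in three disjoint copies, are the pairs $(p,P)$ with $P\in\{F,G,H\}$ and $p$ lying in $V^P$ and in one other carrier. Each arrow $p\to q$ of $P$ between such points gives an arrow $(p,P)\to(q,Q)$, where $Q$ is the other graphing whose carrier contains $q$.

Let $W$ be the set of vertices above $C=V^F\cap V^G$. Then $K|W$ is bipartite, with $F|C$ in one direction and $G|C$ in the other. Eliminating one side gives $D(K|W)=\meas{F,G}$.

Put $C_1=V^H\cap(V^F\triangle V^G)$. The graphing $K/W$ is bipartite too. The arrows leaving the vertices $(p,H)$ are those of $H|C_1$, and the arrows entering them are those of $(F\plug G)|C_1$. Eliminating the other vertices gives $D(K/W)=\meas{H,F\plug G}$. Thus $T(F,G,H)=D(K)$. The same $K$ serves for every ordering of the triple, so $T$ is symmetric.

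Continuity clearly passes from the measurement to $D$. It passes back because $D$ is monotone and finitely many edges of $(F|C)(G|C)$ involve only finitely many edges of $F$.
\end{proof}

\subsection{Measurements from Invariant Measures}

\begin{definition}
A \emph{congruence} between measurable sets $S,T\subset X$ is a pair $f,g\in\m$ which restrict, up to null sets, to mutually inverse bijections $S\to T$ and $T\to S$. A measure $\kappa\ll\lambda$, not necessarily $\sigma$-finite, is \emph{invariant} if congruent sets have equal mass.
\end{definition}

A congruence restricts to one between any measurable $S_0\subset S$ and $T\cap g^{-1}(S_0)$. So $f$ transports the restriction of an invariant measure to $S$ onto its restriction to $T$.

A non-empty closed walk is \emph{prime} if it is not a repetition of a shorter closed walk. For a non-empty word $\pi$, let $P_\pi$ be the set of $x$ for which $(\pi,x)$ is a prime closed walk. It is obtained from $\{x\in S_\pi:\phi_\pi(x)=x\}$ by removing the fixed points of $\phi_\rho$ for each proper root $\rho$ of $\pi$. It is thus measurable, and it lies in a single level. For a tracial family $\nu$, put
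\begin{equation}\label{Dnu}
D_\nu(A)=\sum_\pi\frac{\nu_{\omega(\pi)}(P_\pi)}{|\pi|},
\end{equation}
where the sum is over all non-empty words in the edges of $A$.

\begin{theorem}\label{exists}
$D_\nu$ is a continuous loop function.
\end{theorem}

\begin{proof}
Refining $A$ only partitions the sets $P_\pi$, and null modifications change them by null sets. So $D_\nu$ is well defined. It is continuous because each word uses finitely many edges.

Let $M$ be the measure on the disjoint union of the $P_\pi$ which equals $\nu_{\omega(\pi)}$ on $P_\pi$. Then $D_\nu(A)=\int n^{-1}\,dM$, where $n$ is the length. Consider the rotation
\[
R(e_1\dots e_n,x)=(e_2\dots e_ne_1,\phi_{e_1}(x)).
\]
The maps $\phi_{e_1}$ and $\phi_{e_2\dots e_n}$ give a congruence between $P_{e_1\dots e_n}$ and $P_{e_2\dots e_ne_1}$. By invariance and traciality, $R$ preserves $M$.

Fix $W$. The closed walks contained in $W$ contribute $D_\nu(A|W)$. Let $Y$ be the set of the other ones. Let $u$ be the indicator that the starting point is outside $W$, and let $s=\sum_{i<n}u\circ R^i$. The set $Y$ and the functions $n,s$ are $R$-invariant, and $s\geq1$ on $Y$. Therefore
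\[
\int_Y\frac{dM}{n}=\int_Y\frac1{ns}\sum_{i<n}u\circ R^i\,dM=\int_Y\frac us\,dM.
\]
A closed walk of $A$ which starts outside $W$ is the same thing as a closed walk of $A/W$, of length $s$. This correspondence preserves weights and primality. So the last integral is $D_\nu(A/W)$.
\end{proof}

Let $\meas{\cdot,\cdot}_\nu$ be the associated measurement. A single identity edge of weight $\omega$ and source $S$ has $D_\nu$ equal to $\nu_\omega(S)$, so the measurement determines $\nu$. This proves Theorem~\ref{main}(1).

\begin{example}\label{mp}
If $\m$ preserves $\lambda$, then $\lambda$ is invariant, and $\nu_\omega=m(\omega)\lambda$ is a tracial family for every tracial map $m$. A prime closed walk is a pair $(\pi^{\rho},x)$, where $\pi$ is a primitive word and $\rho=\rho(x)$ is the exact period of $x$ under the partial map $\phi_\pi|_{S_\pi}$. Grouping rotations turns \eqref{Dnu} into the sum, over primitive words up to rotation, of
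\[
\int_{\{\rho<\infty\}}\frac{m(\omega(\pi)^{\rho(x)})}{\rho(x)}\,d\lambda(x).
\]
This is the measure-preserving formula of \cite{graphings}.

Invariance is a weaker requirement than preservation. For the microcosm of maps $x\mapsto\alpha x+\beta$ on $\R$ with $|\alpha|\geq1$, congruences between non-null sets are isometries. Lebesgue measure is therefore invariant.
\end{example}

\section{Measurements on Bouquets}\label{bouquets}

We now fix a continuous loop function $D$. A \emph{bouquet} is a countable multiset $B$ of elements of $\Omega$. For measurable $S\subset X$, the graphing $B\cdot1_S$ has one identity edge with source $S\times\{0\}$ for each element of $B$, with that element as its weight.

\begin{lemma}\label{nuB}
For each bouquet $B$, the function $\nu_B(S)=D(B\cdot1_S)$ is an invariant measure. The measures $\nu_\omega=\nu_{\{\omega\}}$ form a tracial family $\nu$.
\end{lemma}

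\begin{proof}
By Lemma~\ref{identities}, $\nu_B$ is finitely additive and continuous along increasing unions. It vanishes on null sets. Given a congruence $(f,g)$ between $S$ and $T$, let $P$ have the edges $(\omega,S,f)$ for $\omega\in B$, and let $Q$ have the single edge $(1,T,g)$. Up to carriers, $PQ=B\cdot1_S$ and $QP=B\cdot1_T$. So invariance follows from \eqref{lazard}. The same identity, applied to $\{a\}\cdot1_S$ and $\{b\}\cdot1_S$, gives $\nu_{ab}=\nu_{ba}$.
\end{proof}

From now on $\nu$ denotes this family. To compare $D$ and $D_\nu$ on a bouquet, we remove the circuits one at a time. We then show that what is left fits into the original bouquet arbitrarily many times.

\begin{theorem}\label{bouquet}
Suppose $\Omega$ is commutative. If $E$ is a finite bouquet and $D(E\cdot1_S)<\infty$, then $D(E\cdot1_S)=D_\nu(E\cdot1_S)$.
\end{theorem}

\begin{proof}
Fix $S$, and write $b(B)=D(B\cdot1_S)$ and $b_0(B)=D_\nu(B\cdot1_S)$. A \emph{necklace} is a non-empty word up to rotation; it is \emph{prime} if the word is primitive. By \eqref{Dnu}, $b_0(B)$ is the sum of $\nu_{\omega(w)}(S)$ over the prime necklaces $w$ on the alphabet $B$. Both $b$ and $b_0$ are continuous and satisfy \eqref{lazard}, and they agree on singletons.

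\medskip\noindent\emph{Step 1: eliminating short words.}
Regard a finite bouquet $E$ as an alphabet. A family $C$ of non-empty words on $E$ is then a bouquet, through the weights of its words. Call $C$ \emph{circular} if concatenation maps the prime necklaces on $C$ injectively to prime necklaces on $E$. The words of a circular family are primitive, and no two are rotations of each other.

The family $E$ is circular, and so is a subfamily of a circular family. If $C_0+C_1$ is circular, so is $C_0^*C_1$. Indeed, cutting after each letter of $C_1$ identifies the necklaces on $C_0+C_1$ that meet $C_1$ with the necklaces on $C_0^*C_1$, and this preserves primality.

\emph{Eliminating} $w\in C$ means replacing $C$ by $\widetilde C=w^*(C\setminus\{w\})$. By \eqref{lazard},
\[
b(C)=\nu_{\omega(w)}(S)+b(\widetilde C),\qquad b_0(C)=\nu_{\omega(w)}(S)+b_0(\widetilde C).
\]
This operation removes $w$ and creates only words longer than $w$. A circular family has finitely many words of each length. So, by repeatedly eliminating a shortest word, we reach in finitely many steps a circular family $C^{(n)}$ of products of words of $C$, all of length at least $n$.

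Apply this to $C=E$. A prime necklace on $E$ either is one of the eliminated words or comes from a necklace on $E^{(n)}$. Those of length less than $n$ have therefore all been eliminated. Letting $n\to\infty$ gives $b(E)\geq b_0(E)$. By continuity, $b\geq b_0$ on all bouquets.

On the bouquets where $b$ is finite, put $r=b-b_0\geq0$. This function vanishes on singletons and satisfies
\begin{equation}\label{r}
r(A+B)=r(A)+r(A^*B).
\end{equation}
It is thus monotone. It is superadditive, because $A^*B$ contains $B$. Its value on a bouquet is the limit of its values along an exhaustion by finite subfamilies. Finally, $r(C^{(n)})=r(C)$.

\medskip\noindent\emph{Step 2: bounding the runs.}
Suppose the theorem fails, and choose $E$ of minimal size with $b(E)<\infty$ and $r(E)>0$. Pick $a\in E$ and let $B=E\setminus\{a\}$, so that $r(B)=0$. Write $B^+=BB^*$. Two applications of \eqref{r} give
\[
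r(E)=r(B^*a)=r(a^*B^+a).
\]
Hence there is $N\geq2$ for which the circular family
\[
C=\{a^iua\ :\ 0\leq i\leq N-2,\ u\in B^+,\ |u|\leq N-1\}
\]
has $r(C)>0$. In any product of words of $C$, read cyclically, every $N$ consecutive letters include both $a$ and a letter of $B$.

Let $K$ be the family of words $a^{i_1}\beta_1\dots a^{i_s}\beta_s$ with $s\geq1$, $\beta_j\in B$, $i_1\geq N$ and $i_2,\dots,i_s<N$. By \eqref{r} and commutativity,
\begin{equation}\label{K}
r(E)=r(a^*B)\geq r\bigl((a^{<N}B)^*(a^{\geq N}B)\bigr)=r(K).
\end{equation}

\medskip\noindent\emph{Step 3: counting.}
Let $q\geq1$ be an integer and put $n=qN2^{N^2}$. Each word of $C^{(n)}$ has at least $q2^{N^2}$ rotations ending in a letter of $B$. By circularity these rotations are all distinct, including those that come from different words.

For such a rotation $v$, let $\theta(v)$ be obtained by moving the first $N$ occurrences of $a$ to the front. Then $\theta(v)$ begins with $a^N$, ends in $B$, and has no other run of $a$ of length $N$ or more. So $\theta(v)\in K$. The moved letters were among the first $N^2$ letters of $v$, and their positions together with $\theta(v)$ determine $v$. So $\theta$ is at most $2^{N^2}$-to-one.

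Neither rotation nor $\theta$ changes the number of occurrences of any letter. For each prescribed vector of letter counts, $K$ therefore has at least $q$ times as many words as $C^{(n)}$. As $\Omega$ is commutative, these counts determine the weight. The bouquet $K$ thus contains $q$ disjoint copies of the bouquet $C^{(n)}$. By superadditivity and \eqref{K},
\[
r(E)\geq q\,r(C^{(n)})=q\,r(C).
\]
This holds for every $q$, which contradicts $r(E)<\infty$.
\end{proof}

\section{Measurements in the General Case}\label{general}

\subsection{Reduction to Bouquets}

Let $A$ be a finite graphing with non-null carrier $V$ and $D(A)<\infty$. Choose a probability measure $\mu$ on $V$ with the same null sets as $\lambda$. For a finite measurable partition $\mathcal P$ of $V$ and a set of cells $I\subset\mathcal P$, let $A_I$ be the restriction of $A$ to the union of these cells. Define
\[
d(I)=\sum_{J\subset I}(-1)^{|I\setminus J|}D(A_J),\qquad\text{so that}\qquad D(A_I)=\sum_{J\subset I}d(J).
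\]
If $D$ counted circuits, $d(I)$ would be the mass of those visiting exactly the cells in $I$. The next two lemmas derive from the axioms alone that $d$ is non-negative and is concentrated on sets of bounded size.

\begin{lemma}[Positivity]\label{positivity}
For every $I$, $d(I)\geq0$.
\end{lemma}

\begin{proof}
We prove a more general statement. Let $B$ be any graphing with $D(B)<\infty$ whose edges are labelled by subsets of a finite set. Let $B[J]$ consist of the edges with label contained in $J$. We claim that
\[
d_B(I)=\sum_{J\subset I}(-1)^{|I\setminus J|}D(B[J])\geq0.
\]
The lemma follows by refining $A$ so that each edge goes from one cell into one cell, and labelling it with these cells.

The claim is clear for $I=\emptyset$. Otherwise pick $c\in I$ and write $B=B_0+B_1$, where $B_1$ consists of the edges whose label contains $c$. Let $\widetilde B=B_0^*B_1$. Label each edge of $\widetilde B$ by the union of the labels of its factors, with $c$ removed. By \eqref{lazard}, $D(\widetilde B)\leq D(B)$ and
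\[
D(B[J\cup\{c\}])-D(B[J])=D(\widetilde B[J])\qquad(c\notin J).
\]
Hence $d_B(I)=d_{\widetilde B}(I\setminus\{c\})$, and we conclude by induction on $|I|$.
\end{proof}

\begin{lemma}[Tightness]\label{tightness}
For every $\varepsilon>0$ there are $\delta>0$ and $k\in\N$ with the following property. For every finite measurable partition $\mathcal P$ and every cell $Z$ with $\mu(Z)<\delta$,
\[
\sum_{|I|\leq k,\ Z\notin I}d(I)\geq D(A)-5\varepsilon.
\]
\end{lemma}

\begin{proof}
Put $\Delta(U)=D(A)-D(A|(V\setminus U))$, an increasing function of $U$. There is $\delta>0$ such that $\mu(U)<\delta$ implies $\Delta(U)\leq\varepsilon$. Otherwise, choose $U_j$ with $\mu(U_j)<2^{-j}$ and $\Delta(U_j)>\varepsilon$. The sets $\bigcup_{j\geq n}U_j$ would decrease to a null set while $\Delta$ stays above $\varepsilon$, contradicting Lemma~\ref{identities}.

Choose $p\in(0,1)$ with $pD(A)/\delta\leq\varepsilon$, and then $k$ with $(1-p)^k\leq\frac12$. Given $\mathcal P$, select its cells independently with probability $p$, and let $U$ be the union of the selected cells. The expectation of $\mu(U)$ is $p$, so $\mu(U)\geq\delta$ has probability at most $p/\delta$. Also, $\Delta(U)$ is the sum of the $d(I)$ for which $I$ contains a selected cell. Taking expectations,
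\[
\sum_I d(I)\bigl(1-(1-p)^{|I|}\bigr)\leq\varepsilon+\frac p\delta D(A)\leq2\varepsilon.
\]
By Lemma~\ref{positivity}, $\sum_{|I|>k}d(I)\leq4\varepsilon$. Finally, $\sum_{I\ni Z}d(I)=\Delta(Z)\leq\varepsilon$.
\end{proof}

Since $k$ does not depend on the partition, we may choose the partition afterwards. Call a graphing \emph{diagonal} if all its arrows are loops. Cutting along sources and levels shows that a finite diagonal graphing is a finite disjoint union of copies of graphings $B\cdot1_S$, with $B$ finite.

\begin{lemma}\label{rigidity}
For every $k$ there are finite measurable partitions $\mathcal P_n$ of $V$, with distinguished and possibly empty cells $Z_n$ decreasing to $\emptyset$, such that the following holds. Call $I\subset\mathcal P_n$ \emph{small} if $|I|\leq k$ and $Z_n\notin I$. For each small $I$ there are diagonal graphings $R_1,\dots,R_{|I|}$ with
\[
D'(A_I)=\sum_jD'(R_j)\qquad\text{for every loop function }D'.
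\]
They are deterministic if $A$ is.
\end{lemma}

\begin{proof}
Let $\mathcal Q_n$ be increasingly fine finite measurable partitions which together separate the points of $V$. Let $Z_n$ be the set of $x$ from which a walk of length at most $k$ leads to a point $y\neq x$ in the same cell of $\mathcal Q_n$. These sets are measurable and decreasing. Their intersection is empty, because only finitely many walks of length at most $k$ start at each point. Let $\mathcal P_n$ consist of $Z_n$ and the non-empty sets $c\setminus Z_n$ with $c\in\mathcal Q_n$.

Let $I=\{c_1,\dots,c_s\}$ be small. We claim that a walk of $A_I$ with both ends in the same cell is closed. For lengths at most $k$ this follows from the definition of $Z_n$. In a longer walk, two of the first $k+1$ vertices share a cell. The segment between them is therefore closed and can be deleted, and the claim follows by induction on the length.

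Put $U_j=c_1\cup\dots\cup c_j$ and $R_j=(A|U_j)/U_{j-1}$. The carrier of $R_j$ is $c_j$, so $R_j$ is diagonal by the claim. The formula follows by iterating \eqref{schur}. Restriction and elimination both preserve determinism.
\end{proof}

\subsection{The Classification}

\begin{proof}[Proof of Theorem~\ref{main}(2)]
A product of deterministic graphings is deterministic. By Proposition~\ref{correspondence}, we must show that $D(A)<\infty$ implies $D(A)=D_\nu(A)$, when $\Omega$ is commutative or $A$ is deterministic. Both functions are continuous, so we may suppose $A$ finite.

Fix $k$ and $n$, and let $I\subset\mathcal P_n$ be small. Consider the pieces $B\cdot1_S$ of a finite subfamily of one of the $R_j$. On each piece $D$ is at most $D(A)$, so $D$ and $D_\nu$ agree there. In the commutative case this is Theorem~\ref{bouquet}. In the deterministic case it is the definition of $\nu$, since $B$ has at most one element unless $S$ is null. By continuity and Lemma~\ref{rigidity}, $D(A_I)=D_\nu(A_I)$.

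Let $d_\nu(I)$ be the contribution to \eqref{Dnu} of the closed walks which visit exactly the cells in $I$. Then $D_\nu(A_I)=\sum_{J\subset I}d_\nu(J)$. Subsets of small sets are small, so M\"obius inversion gives $d(I)=d_\nu(I)$ for small $I$. By positivity,
\[
\sigma_{k,n}=\sum_{I\text{ small}}d(I)=\sum_{I\text{ small}}d_\nu(I)
\]
is at most $D(A)$ and at most $D_\nu(A)$.

Since $\mu(Z_n)\to0$ for each $k$, Lemma~\ref{tightness} gives $\sup_{k,n}\sigma_{k,n}=D(A)$. On the other hand, $\sigma_{k,n}$ includes the contribution of all prime closed walks of length at most $k$ which avoid $Z_n$. Letting $n\to\infty$ and then $k\to\infty$, monotone convergence gives $\sup_{k,n}\sigma_{k,n}=D_\nu(A)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(3)]
If $\kappa$ is invariant and $0<\kappa(S)<\infty$, the constant family $\nu_\omega=\kappa$ gives $\meas{1_S,1_S}_\nu=\kappa(S)$.

Conversely, a continuous quantitative measurement gives a graphing with $0<D(A)<\infty$, which we may take finite. Lemma~\ref{tightness}, with $5\varepsilon<D(A)$, gives $k$, $n$ and a small $I\subset\mathcal P_n$ with $d(I)>0$. Then $0<D(A_I)<\infty$. By Lemma~\ref{rigidity} and continuity, $0<D(B\cdot1_S)<\infty$ for some $B$ and $S$. The invariant measure $\nu_B$ of Lemma~\ref{nuB} is as required.
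\end{proof}

\begin{remark}\label{noncomm}
Let $\Omega$ be arbitrary. Two continuous loop functions which agree on all $B\cdot1_S$ with $B$ finite agree wherever both are finite. Indeed, their coefficients $d(I)$ coincide for small $I$, and Lemma~\ref{tightness} applies to each of them.
\end{remark}

\subsection{Arbitrary $\sigma$-Finite Spaces}\label{nonsep}

Without countable separation, the set $\{f=g\}$ need not be measurable. We replace it by the essential intersection $[f=g]$ of the sets $\{x:f(x)\in U\Leftrightarrow g(x)\in U\}$, for $U\in\mathcal B$. By $\sigma$-finiteness, countably many sets $U$ compute this intersection up to a null set. Equalities between maps are read in this sense in the identification of graphings, in congruences, and in the sets $P_\pi$. For countably separated spaces nothing changes.

Suppose given countably many maps of $\m$ and countably many measurable sets. Let $\m_0$ be the countable monoid generated by the maps. Choose a countably generated $\sigma$-algebra $\mathcal B_0\subset\mathcal B$ which contains the given sets and computes $[f=g]$ for all $f,g\in\m_0$. We can take it stable under preimages by $\m_0$, and such that $\lambda$ is $\sigma$-finite on it. Identifying the points that $\mathcal B_0$ does not separate gives a countably separated space $X_0$ on which $\m_0$ acts. Each $[f=g]$ is the preimage of the actual coincidence set in $X_0$.

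Graphings and congruences lift from $X_0$ to $X$, compatibly with all our operations. So loop functions and invariant measures on $X$ restrict to $X_0$, and \eqref{Dnu} takes the same value on a graphing and on its lift. Each identity in Proposition~\ref{correspondence}, Theorem~\ref{exists}, Lemma~\ref{nuB} and Theorem~\ref{main}(2) involves only countably many maps and sets. It therefore follows from its counterpart on a suitable $X_0$. Likewise, the $B$ and $S$ found in the proof of (3) lift to $X$. This completes the proof of Theorem~\ref{main}.

\subsection{Examples: The Hypotheses Are Needed}\label{sharp}

\begin{example}[Finiteness and commutativity]\label{exotic}
Let $X$ be a point, so that graphings are graphs with finitely many vertices. Call a bi-infinite walk \emph{minimal} if it uses finitely many edges, is not periodic, and each of its finite segments recurs with bounded gaps. Such a walk either stays in $W$ or visits the complement of $W$ with bounded gaps. Cutting at these visits identifies the walks of the second kind with the minimal walks of $A/W$, up to shift.

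The number of minimal walks up to shift is therefore a continuous loop function. It has $\nu=0$, but is infinite on a bouquet with two elements. So finiteness is needed in Theorem~\ref{main}(2).

Now let $\Omega$ be the free monoid on $a,b$, and fix a minimal word $z\in\{a,b\}^{\mathbb Z}$. Count only the minimal walks whose concatenated weights spell a shift of $z$. This is again a continuous loop function with $\nu=0$. Its value on the bouquet $\{a,b\}$ is $1$, so commutativity is needed.
\end{example}

\begin{example}[Continuity]
Take the invertible affine maps of $\R$. Consider the measure classes on the bi-infinite walks of $A$ for which the shift is non-singular, conservative and ergodic, and for which the vertex at time $0$ has an absolutely continuous law. Let $D(A)$ be their number.

Such a class either is carried by the walks inside $W$, or induces a class of the same kind for $A/W$ by first return. The tower construction inverts this induction, so $D$ is a loop function. It vanishes on single identity edges, whose ergodic classes are point masses. It equals $1$ on an irrational rotation of $[0,1)$. Thus (2) fails without continuity. So does (3), by the proof of Corollary~\ref{affine} below.
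\end{example}

\subsection{Example: The Determinant}

\begin{corollary}\label{det}
Let $\Omega=(0,1]$. Suppose that a continuous measurement is unchanged when an edge is replaced by countably many parallel edges whose weights add up to its own. Then there is an invariant measure $\tau$ such that, whenever $D(A)<\infty$,
\[
D(A)=\sum_{n\geq1}\frac1n\sum_{|\pi|=n}\omega(\pi)\,\tau\{x\in S_\pi:\phi_\pi(x)=x\}.
\]
\end{corollary}

The right-hand side is the series $\sum_n\operatorname{tr}(A^n)/n$ for $-\log\det(1-A)$.

\begin{proof}
For $x,y>0$ with $x+y<1$, the hypothesis and \eqref{lazard} give $\nu_{x+y}=\nu_x+\nu_{y/(1-x)}$. So, for each $S$, the map $s\mapsto\nu_{1-e^{-s}}(S)$ is additive on $(0,\infty)$. Being non-negative, it is linear, with slope in $[0,\infty]$. Hence $\nu_x=-\log(1-x)\,\tau$ for $x<1$, where $\tau=\nu_{1-1/e}$.

Both sides of the formula are continuous and unchanged by splitting weights. We may thus suppose $A$ finite, with all weights less than $1$. Apply Theorem~\ref{main}(2) and expand the logarithm in \eqref{Dnu}. The formula follows because each closed walk is a power of a unique prime one.
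\end{proof}

\section{The Real Line and Capacities}\label{line}

\subsection{The Affine Microcosm}

The treatment of second-order quantification in \cite[\S6]{graphings} uses affine maps to identify locations of different sizes, while keeping a measurement that extends the determinant. On ordinary graphings these two requirements are incompatible. Levels add nothing here, since $\R\times\N$ is isomorphic to $\R$ by a piecewise translation.

\begin{corollary}\label{affine}
Let $\m$ be a microcosm on $\R$ containing the invertible affine maps. For every $\Omega$, continuous measurements take only the values $0$ and $\infty$. Moreover, no measurement, continuous or not, gives a finite non-zero value to a pair $(\{\omega\}\cdot1_{[0,1)},1_{[0,1)})$.
\end{corollary}

\begin{proof}
An invariant measure has a density with values in $[0,\infty]$. Translations force this density to be almost everywhere equal to a constant $c$, and dilation by $2$ gives $c=2c$. The first assertion follows from Theorem~\ref{main}(3).

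The congruence argument in Lemma~\ref{nuB} does not use continuity, and neither does finite additivity. They give $D(\{\omega\}\cdot1_{[0,1)})=D(\{\omega\}\cdot1_{[0,2)})=2D(\{\omega\}\cdot1_{[0,1)})$.
\end{proof}

\subsection{Graphings with Capacities}

We replace the average in Example~\ref{counter} by a minimum, and let each edge record the minimum taken over the vertices that execution has hidden. This requires Jacobians for maps that need not be injective.

\begin{lemma}\label{jacobian}
There are measurable functions $J_f:X\to[0,\infty]$, for $f\in\m$, such that almost everywhere
\[
J_{\mathrm{id}}=1,\qquad J_{g\circ f}=J_f\cdot(J_g\circ f),\qquad J_f=J_g\text{ on }\{f=g\}.
\]
If $f:S\to T$ belongs to a congruence, then $\int_Tu\,d\lambda=\int_S(u\circ f)J_f\,d\lambda$ for all measurable $u\geq0$.
\end{lemma}

\begin{proof}
Work up to null sets. Let $f[S]$ be the smallest measurable $T$ with $S\subset f^{-1}(T)$; it exists by $\sigma$-finiteness. This operation preserves countable unions, and
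\[
f[S\cap f^{-1}(T)]=f[S]\cap T,\qquad(g\circ f)[S]=g[f[S]].
\]
For a measure $\kappa\ll\lambda$, let $f^\sharp\kappa(S)$ be the supremum of $\sum_i\kappa(f[S_i])$ over the countable measurable partitions $(S_i)$ of $S$. These sums increase under refinement, so $f^\sharp\kappa$ is a measure. It is absolutely continuous, and we let $J_f$ be the density of $f^\sharp\lambda$.

Pulling back partitions of the sets $f[S_i]$ shows that $(g\circ f)^\sharp=f^\sharp g^\sharp$. The identity $f^\sharp(u\lambda)=(u\circ f)f^\sharp\lambda$ holds for indicator functions. It extends to all $u\geq0$, since $f^\sharp$ preserves positive linear combinations and increasing suprema. The chain rule follows. The restriction of $f^\sharp\lambda$ to $S$ depends only on the restriction of $f$ to $S$. Finally, for a congruence, disjoint subsets of $S$ have disjoint measurable images, so $f^\sharp\lambda(S_0)=\lambda(f(S_0))$ for $S_0\subset S$. This gives the integral formula and $J_{\mathrm{id}}=1$.
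\end{proof}

\begin{definition}
A \emph{graphing with capacities} is a graphing whose edges carry measurable functions $h_e:S_e\to[0,\infty]$. Refinements restrict these functions, and identified arrows must have equal capacities. The arrow $(e,x)$ is labelled by the pair $(J_{\phi_e}(x),h_e(x))$, the Jacobian being that of the underlying map of $\m$. Along a walk, labels are multiplied by the rule
\[
(J,h)(J',h')=\bigl(JJ',\min(h,Jh')\bigr).
\]
The second coordinate of the product is the capacity $h_\pi(x)$ of the walk.
\end{definition}

\begin{proof}[Proof of Theorem~\ref{capacities}]
The product of labels is associative, with unit $(1,\infty)$. By the chain rule, its first coordinate is the Jacobian of the composite realiser. Define execution and the other operations as before, with each walk carrying its capacity, and give $1_V$ capacity $\infty$. Property (1) is then immediate. The proofs of associativity, Lemma~\ref{identities} and Proposition~\ref{correspondence} only concatenate walks and insert arrows with unit label, so they remain valid.

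It remains to provide a loop function. Put
\[
D(A)=\sum_\pi\frac{m(\omega(\pi))}{|\pi|}\int_{P_\pi}h_\pi\,d\lambda.
\]
The proof of Theorem~\ref{exists} applies to the measure $M$ equal to $m(\omega(\pi))h_\pi\lambda$ on $P_\pi$, provided that rotation preserves $M$. Let $\pi=e_1\dots e_n$ and $\widetilde\pi=e_2\dots e_ne_1$. For $x\in P_\pi$, let $(J,h)$ be the label of the first arrow and $(J',h')$ that of the rest of the walk. Since $\phi_\pi$ is the identity on $P_\pi$, we have $JJ'=1$ almost everywhere. Hence
\[
h_\pi(x)=\min(h,Jh')=J\min(h',J'h)=J_{\phi_{e_1}}(x)\,h_{\widetilde\pi}(\phi_{e_1}(x)).
\]
The integral formula of Lemma~\ref{jacobian} and the traciality of $m$ now show that $M$ is invariant under rotation. So $D$ is a continuous loop function.

For measure-preserving automorphisms of capacity $1$, every non-empty walk has label $(1,1)$. Then $D$ is the function of Example~\ref{mp}, which proves (2).

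For (3), place $S$ and $T$ on different levels. The \emph{fax} $\Phi$ of a congruence $(f,g)$ has two edges, $f:S\to T$ and $g:T\to S$, of weight $1$ and capacity $\infty$. An arrow of $\Phi$ followed by the opposite one has label $(1,\infty)$. Hence $\Phi\plug(\Phi\plug F)=F$ for every $F$ with carrier $S$ or $T$, and we obtain a bijection. Also $\meas{\Phi,F}=0$ for such $F$, by \eqref{local}. For $F,G$ with carrier $S$, the trefoil property gives
\[
\meas{\Phi\plug F,\Phi\plug G}=T(\Phi,F,\Phi\plug G)=T(\Phi,\Phi\plug G,F)=\meas{G,F}.\qedhere
\]
\end{proof}

If the three edges of Example~\ref{counter} are given capacity $1$, both sides of \eqref{trefoil} become $m(\omega)$. With $m(x)=-\log(1-x)$, properties (2) and (3) are the two requirements that Corollary~\ref{affine} shows to be incompatible without capacities.

\section{Perspectives}

For commutative weights, the finite values of a continuous measurement come from one invariant measure for each weight. The only other freedom is to declare further interactions infinite. We have not described which sets of interactions can be declared infinite in this way, and Example~\ref{exotic} shows that aperiodic walks can play a role.

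For non-commutative weights, Theorem~\ref{main}(3) decides when continuous quantitative measurements exist, and Remark~\ref{noncomm} reduces their comparison to bouquets. We have not classified the functions on bouquets that then arise. Example~\ref{exotic} suggests that they should be described by measures on minimal subshifts, of which circuits are the finite case.

Finally, it would be useful to know which of the constructions of exponentials in \cite{exponentials,full} extend to graphings with capacities, where locations can be rescaled without changing the measurement.

\end{document}
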